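\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\N}{{\mathbb N}}

\title{On the removable sets and the great-grandchildren\\ of a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Bras-Amor\'os for the number of
children, grandchildren and great-grandchildren of a numerical semigroup in
terms of its seeds. We describe the sets of at most three right elements that
can be removed from a semigroup by looking at the decompositions of their
largest element. There are three kinds of such sets, and they account for the
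three terms of the general formula. The same description gives the formulas for
ordinary and pseudo-ordinary semigroups. The seeds of the descendants are never
needed.
\end{abstract}

\section{Introduction}

A {\em numerical semigroup} is a subset $\Lambda$ of $\N=\{0,1,2,\dots\}$ that
contains $0$, is closed under addition, and misses only finitely many elements
of $\N$, its {\em gaps}. The number of gaps is the {\em genus}. The elements of
$\Lambda$ lying below some gap are its {\em left elements}, and the others are
its {\em right elements}. Filling in the largest gap of a semigroup other than
$\N$ produces another semigroup, called its {\em parent}. This arranges all
numerical semigroups in a tree with root $\N$, whose levels correspond to the
genera. The children of $\Lambda$ arise by removing one {\em right generator},
that is, a nonzero right element which is not a sum of two nonzero elements of
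$\Lambda$. Background can be found in \cite{RGS}.

The number of semigroups of a given genus is usually computed by walking through
this tree. In \cite{bounds} the right generators of a child were related to
those of its parent. Fromentin and Hivert \cite{FH} based their algorithm on the
number of ways of writing each element as a sum of two. Bras-Amor\'os and
Fern\'andez-Gonz\'alez introduced {\em seeds} in \cite{seeds} and showed how they
pass from a parent to its children. In \cite[Section 6]{ggc} Bras-Amor\'os
expressed the number of children, grandchildren and great-grandchildren of any
semigroup in terms of its seeds, which allows a counting algorithm to skip the
last three levels of the tree. This is the main theorem of \cite{ggc}, and it is
Theorem~\ref{t:ggc} below.

The proof in \cite{ggc}, which is the only one we know, descends the tree one
edge at a time. It uses the rule for updating seeds to classify the new, new
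strong and newly strong generators of a child. It then sorts the
great-grandchildren into five situations, according to the step at which each
removed element became a generator, and it examines these situations for
semigroups with one, two, and at least three left elements.

Here the three elements are removed at once, and the whole argument takes place
inside $\Lambda$. If $z$ is removed, then so is a summand of each decomposition
$z=a+b$ into nonzero elements. Different decompositions have no summand in
common, so the largest of three removed elements has zero, one or two
decompositions. These three possibilities give the three terms of the formula.
Neither the update rule nor the classification of generators is required, and
one proposition serves for every $\Lambda\neq\N$.

Some ingredients come from earlier work. The description of seeds by sums of left
elements is from \cite[Section 2]{ggc}; we include a proof. Counting the
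decompositions of an element is the idea behind \cite{FH}. For ordinary
semigroups we let the right elements start one unit after the conductor, which is
a non-canonical presentation in the sense of Bacher \cite{Bacher}, and we set
apart the branch of the ordinary child, as is done for instance in
\cite{unleaved}. No result of these papers is assumed.

In Section~\ref{s:seeds} we fix the notation and recall the bitstream of seeds.
In Section~\ref{s:removable} we classify the removable sets with at most three
elements. In Section~\ref{s:small} we count them for semigroups of small rank,
and in Section~\ref{s:ggc} we state and prove the theorem.

\section{The bitstream of seeds and the sums of left elements}\label{s:seeds}

Write $\Lambda=\{\lambda_0=0<\lambda_1<\cdots\}$. Let $L(\Lambda)$ be the set of
left elements. The {\em rank} is $k(\Lambda)=\#L(\Lambda)$, and the
{\em conductor} is the first right element, $c(\Lambda)=\lambda_{k(\Lambda)}$.
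Put
$$m=\lambda_1,\qquad u=\lambda_2-\lambda_1,\qquad v=\lambda_3-\lambda_2.$$
Since $\lambda_j+m\in\Lambda$ for all $j$, we have $u,v\leq m$. Only $\N$ has
rank $0$. The semigroups of rank $1$ are the {\em ordinary} semigroups
$O_m=\{0\}\cup[m,\infty)$ with $m\geq2$, and those of rank $2$ are called
{\em pseudo-ordinary}. All intervals are intervals of integers.

For $p<k(\Lambda)$, a right element $x$ is an {\em order-$p$ seed} if
$x+\lambda_p$ is not a sum of two elements of $\Lambda$ lying strictly between
$\lambda_p$ and $x$. The {\em bitstream of seeds}
$S=S_0\dots S_{c(\Lambda)-1}$ is defined as follows: for
$\lambda_p\leq i<\lambda_{p+1}$, the bit $S_i$ is $1$ if
$c(\Lambda)+i-\lambda_p$ is an order-$p$ seed, and $0$ otherwise. As in
\cite{ggc}, bitstreams are padded with zeros, $\land$ is the bitwise product,
$S\ll n$ is the bitstream whose $i$th bit is $S_{i+n}$, and $w_0^j$ counts the
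ones in positions $0,\dots,j$.

\begin{lemma}[\cite{ggc}]\label{l:seeds}
For $0\leq i<c(\Lambda)$, we have $S_i=1$ if and only if
$c(\Lambda)+i\notin L(\Lambda)+L(\Lambda)$.
\end{lemma}

\begin{proof}
Let $z=c(\Lambda)+i$ and $\lambda_p\leq i<\lambda_{p+1}$. By definition, $S_i=0$
means that $z=a+b$ for some $a,b\in\Lambda$ strictly between $\lambda_p$ and
$z-\lambda_p$. If so, then $a=z-b\leq z-\lambda_{p+1}<c(\Lambda)$, and likewise
$b<c(\Lambda)$. Conversely, if $z=a+b$ with $a,b\in L(\Lambda)$, then
$a=z-b>i\geq\lambda_p$ and $a<c(\Lambda)\leq z-\lambda_p$, and likewise for $b$.
\end{proof}

\begin{example}\label{ex:one}
For $\Lambda=\{0,6,8\}\cup[10,\infty)$ we have
$L(\Lambda)+L(\Lambda)=\{0,6,8,12,14,16\}$. Testing the integers $10,\dots,19$
gives $S=1101010111$.
\end{example}

\section{The removable sets with at most three elements}\label{s:removable}

Let $\Lambda\neq\N$, so that $m\geq2$, and set
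$$c=\max\{c(\Lambda),m+1\},\qquad L=\Lambda\cap[0,c),\qquad k=\#L.$$
If $\Lambda$ is not ordinary, these are its conductor, its set of left elements
and its rank. If $\Lambda=O_m$, then $c=m+1$ and $L=\{0,m\}$. In both cases
$m\in L$, $k\geq2$ and $\lambda_k=c$. We call a finite set
$X\subseteq[c,\infty)$ {\em removable} if $\Lambda\setminus X$ is a semigroup.

\begin{lemma}\label{l:desc}
Let $n\geq1$. If $\Lambda$ is not ordinary, its descendants $n$ levels down are
the sets $\Lambda\setminus X$ with $X$ removable and $\#X=n$. If $\Lambda=O_m$,
one must add to these the descendants of $O_{m+1}$ lying $n-1$ levels below
$O_{m+1}$.
\end{lemma}

\begin{proof}
Going up $n$ levels amounts to filling in the $n$ largest gaps. So the
descendants in question are the semigroups $\Lambda\setminus X$ with
$X\subseteq[c(\Lambda),\infty)$ and $\#X=n$. Such an $X$ lies in $[c,\infty)$
unless $\Lambda=O_m$ and $m\in X$, in which case
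$\Lambda\setminus X=O_{m+1}\setminus(X\setminus\{m\})$.
\end{proof}

A {\em decomposition} of $z$ is a set $\{a,b\}$ of nonzero elements of $\Lambda$,
possibly equal, with $a+b=z$. Different decompositions of $z$ are disjoint. By
the definition of a semigroup,
\begin{center}
{\em $X$ is removable if and only if it meets every decomposition of each of its
elements.}
\end{center}
In particular, all removable sets are contained in
$$A=[c,\infty)\setminus(L+L).$$
Let $A_j$ be the set of elements of $A$ with exactly $j$ decompositions.

\begin{lemma}\label{l:rows}
The decompositions of $z\in A_j$ are $\{\lambda_i,z-\lambda_i\}$ for
$1\leq i\leq j$, and $j$ is nondecreasing as a function of $z\in A$. Moreover,
$$A_0=A\cap[c,c+m),\qquad A_1=A\cap[c+m,c+\lambda_2),\qquad
A_2=\begin{cases}
A\cap[c+\lambda_2,c+\lambda_3)&\text{if }k\geq3,\\
A\cap\{2c,2c+1\}&\text{if }k=2.
\end{cases}$$
\end{lemma}

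\begin{proof}
The larger summand in a decomposition of $z\in A$ is at least $c$, and every
integer from $c$ on is in $\Lambda$. Hence, for $i\geq1$, the element $\lambda_i$
is the smaller summand of a decomposition of $z$ exactly when
$z\geq\lambda_i+\max\{c,\lambda_i\}$. This bound increases with $i$. It equals
$c+\lambda_i$ for $i\leq k$, and $2c+2$ for $i=k+1$.
\end{proof}

\begin{proposition}\label{p:three}
A set with at most three elements is removable if and only if it has one of the
following mutually exclusive forms:
\begin{itemize}
\item[(a)] a subset of $A_0$;
\item[(b)] $Y\cup\{x+m\}$, where $x\in Y\subseteq A_0$ and $x+m\in A_1$;
\item[(c)] $\{y,z-m,z\}\subseteq A$, where $z\in A_2$ and
$y\in\{\lambda_2,z-\lambda_2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to consider $X\subseteq A$ with $1\leq\#X\leq3$. Let $z=\max X$ and
suppose $z\in A_j$, so that $X\subseteq A_0\cup\dots\cup A_j$. If $X$ is
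removable, then each of the $j$ disjoint decompositions of $z$ meets
$X\setminus\{z\}$. So we may assume $j\leq2$.

\smallskip
{\em Case $j=0$.} The set $X$ has form (a). It is removable because none of its
elements has a decomposition.

\smallskip
{\em Case $j=1$.} Since $m\notin X$, the set $X$ is removable if and only if
$e-m\in X$ for every $e\in X\cap A_1$. These elements $e-m$ are smaller than
$c+u\leq c+m$, so they are not in $A_1$. As $X$ has fewer than four elements, the
condition holds if and only if $X\cap A_1=\{z\}$ and $z-m\in X$. This is form
(b).

\smallskip
{\em Case $j=2$.} The set $X$ meets both $\{m,z-m\}$ and
$\{\lambda_2,z-\lambda_2\}$ if and only if it has form (c). It remains to see
that it then meets the decompositions of $y$ and of $z-m$. We have
$y\leq z-\lambda_2$, and by Lemma~\ref{l:rows} this is smaller than $c+v$ if
$k\geq3$, and smaller than $c+2$ if $k=2$. Either way $y<c+m$, so $y$ has no
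decomposition. Now let $\{a,b\}$ be a decomposition of $z-m$. As $z-m\in A$, we
may assume $b\geq c$. Then $\{a+m,b\}$ is a decomposition of $z$ that does not
contain $m$. Thus it is $\{\lambda_2,z-\lambda_2\}$, and it contains $y$. Since
$y$ has no decomposition, $y\neq a+m$. Therefore $b=y\in X$.
\end{proof}

Let $r=\#A_0$, and let $t$ be the number of sets of form (c). Each of them has
exactly three elements, because $y$ and $z-m$ belong to different decompositions
of $z$. Let $s$ be the number of choices of $x$ in (b). By Lemma~\ref{l:rows}
and $u\leq m$,
$$s=\#\{x\in[c,c+u): x\in A\text{ and }x+m\in A\}.$$

\begin{corollary}\label{c:count}
The numbers of removable sets with one, two and three elements are
$$r,\qquad \binom r2+s,\qquad \binom r3+s(r-1)+t.$$
\end{corollary}

\begin{example}\label{ex:two}
In Example~\ref{ex:one} we have $m=6$, $A_0=\{10,11,13,15\}$, $A_1=\{17\}$ and
$A_2=\{18,19\}$. The removable triples are the four triples in $A_0$, the three
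sets obtained by adding $10$, $13$ or $15$ to $\{11,17\}$, and the set
$\{11,13,19\}$.
\end{example}

\section{The removable sets of semigroups with small rank}\label{s:small}

Following \cite{ggc}, let each of $\delta_a,\delta_b,\delta_c,\delta_d$ be $1$
if its condition below holds, and $0$ otherwise.
$$\begin{array}{ll@{\qquad\qquad}ll}
\delta_a:& m<2u, & \delta_c:& u<m-1\text{ and }m\neq2u+1,\\
\delta_b:& u=m\text{ or }m\neq2u, & \delta_d:& u=m-1.
\end{array}$$

\begin{lemma}\label{l:small}
If $\Lambda$ has rank $1$ or $2$, then
$$r=m-1,\qquad s=u-\delta_a,\qquad t=\delta_b+2\delta_c+\delta_d.$$
\end{lemma}

\begin{proof}
Here $L=\{0,m\}$ and $\lambda_2=c=m+u$, so $A=[c,\infty)\setminus\{2m\}$. The
excluded element $2m$ always lies in $[c,c+m)$, and it lies in $[c,c+u)$ exactly
when $m<2u$. It is never $x+m$ with $x\geq c$. This gives $r$ and $s$.

Since $A_2=\{2c,2c+1\}$, there are three candidates for form (c), and $t$ counts
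those that avoid $2m$.
\begin{center}
\begin{tabular}{|l|l|c|c|c|}
\hline
$\{y,z-m,z\}$ & avoids $2m$ when & $u<m-1$ & $u=m-1$ & $u=m$\\\hline
$\{c,\,c+u,\,2c\}$ & $m\notin\{u,\,2u\}$ & $\delta_b$ & $\delta_b$ & $0$\\
$\{c,\,c+u+1,\,2c+1\}$ & $m\notin\{u,\,2u+1\}$ & $\delta_c$ & $1$ & $0$\\
$\{c+1,\,c+u+1,\,2c+1\}$ & $m\notin\{u+1,\,2u+1\}$ & $\delta_c$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}
The last three columns give the contribution of each candidate to $t$. Each of
them adds up to $\delta_b+2\delta_c+\delta_d$.
\end{proof}

\section{Counting the great-grandchildren}\label{s:ggc}

\begin{theorem}[Bras-Amor\'os \cite{ggc}]\label{t:ggc}
Let $\Lambda$ be a numerical semigroup with $n_c$ children, $n_{gc}$
grandchildren and $n_{ggc}$ great-grandchildren. Then
\begin{align*}
n_c&=\begin{cases}
1&\text{if }k(\Lambda)=0,\\
m&\text{if }k(\Lambda)=1,\\
m-1&\text{if }k(\Lambda)=2,\\
w_0^{m-1}(S)&\text{if }k(\Lambda)\geq3,
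\end{cases}\\[1ex]
n_{gc}&=\begin{cases}
2&\text{if }k(\Lambda)=0,\\
\binom m2+3&\text{if }k(\Lambda)=1,\\
\binom{n_c}2+w_0^{u-1}(S\land(S\ll m))&\text{if }k(\Lambda)\geq2,
\end{cases}\\[1ex]
n_{ggc}&=\begin{cases}
4&\text{if }k(\Lambda)=0,\\
\binom m3+3m+1&\text{if }k(\Lambda)=1,\ m=2,3,\\
\binom m3+3m+3&\text{if }k(\Lambda)=1,\ m\geq4,\\
\binom{m-1}3+(u-\delta_a)(m-2)+\delta_b+2\delta_c+\delta_d
&\text{if }k(\Lambda)=2,\\
\binom{n_c}3+(n_c-1)\,w_0^{u-1}(S\land(S\ll m))&\\
\qquad{}+w_0^{v-1}(S\land(S\ll u)\land(S\ll(u+m)))&\text{if }k(\Lambda)\geq3.
\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
Suppose $k(\Lambda)\geq2$. By Lemma~\ref{l:desc}, the numbers $n_c$, $n_{gc}$,
$n_{ggc}$ are those in Corollary~\ref{c:count}. By Lemma~\ref{l:seeds}, for
$0\leq i<c$ we have $S_i=1$ if and only if $c+i\in A$. Since $m+u\leq c$, this
gives
$$r=w_0^{m-1}(S),\qquad s=w_0^{u-1}(S\land(S\ll m)).$$
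For $k(\Lambda)=2$, Lemma~\ref{l:small} now completes the proof. For
$k(\Lambda)\geq3$ we have $\lambda_2<c$, which forces $y=z-\lambda_2$ in (c). So
the sets of form (c) are the sets $\{c+i,\,c+i+u,\,c+i+u+m\}$ with $0\leq i<v$
that are contained in $A$. Since $m+u+v\leq c$, their number is
$$t=w_0^{v-1}(S\land(S\ll u)\land(S\ll(u+m))).$$

Suppose $\Lambda=O_m$. Lemma~\ref{l:small} with $u=1$ gives $r=m-1$ and $s=1$,
with $t=1$ for $m=2,3$ and $t=3$ for $m\geq4$. By Lemma~\ref{l:desc} and
Corollary~\ref{c:count} we obtain in turn, for all $m\geq2$,
\begin{align*}
n_c(O_m)&=(m-1)+1=m,\\
n_{gc}(O_m)&=\tbinom{m-1}2+1+n_c(O_{m+1})=\tbinom m2+3,\\
n_{ggc}(O_m)&=\tbinom{m-1}3+(m-2)+t+n_{gc}(O_{m+1})=\tbinom m3+3m+t,
\end{align*}
where the last step uses $\binom{m+1}2=\binom{m-1}2+2m-1$.

Finally, the only child of $\N$ is $O_2$, which has $2$ children and $4$
grandchildren.
\end{proof}

\begin{example}
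In Example~\ref{ex:one} we have $S=1101010111$, $m=6$ and $u=v=2$. Thus
$r=w_0^5(110101)=4$, $s=w_0^1(11\land01)=1$ and $t=w_0^1(11\land01\land11)=1$.
The semigroup has $4$ children, $6+1=7$ grandchildren and $4+3+1=8$
great-grandchildren. The latter correspond to the eight triples of
Example~\ref{ex:two}.
\end{example}

\end{document}
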